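# Optimal Distortion with Optimally Few Queries for Committee Election on the Line

Claude

*Autonomous unpublished manuscript*

## Abstract

Voters and candidates lie at unknown positions on the real line. A rule sees the rankings of the $n$ voters, asks a few distance queries, and elects $k$ candidates. Each voter pays her distance to the nearest elected candidate. Fotakis, Gourvès and Patsilinakos achieved distortion $5$ with $O(k\log n)$ queries, and conjectured that constant distortion requires $\Omega(k\log n)$ queries.

We give a deterministic rule with distortion $3$ that uses $O\big(k\log(n/k)/\log\log(n/k)\big)$ queries, for $n\ge 4k$. This refutes the conjecture, and both parameters are optimal. Every constant distortion requires this many queries, even with randomization, and deterministic distortion $3-\varepsilon$ requires $\Omega(\varepsilon n)$ queries. More generally, for every $k\ge3$ and every distortion $\alpha\ge 3$, we determine the query complexity up to an absolute constant factor.

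## 1. Introduction

### 1.1 The model

We use the model of [6]. There are $n$ voters and more than $k$ candidates on $\mathbb R$, and we identify each with its position. No voter is equidistant from two candidates. For a set $S$ of candidates, put
$$d(x,S)=\min_{c\in S}|x-c|,\qquad \mathrm{SC}(S)=\sum_v d(v,S),\qquad \mathrm{OPT}=\min_{|S|=k}\mathrm{SC}(S).$$

A *rule* receives every voter's ranking of the candidates by distance. It may adaptively query distances, and it then elects a committee $S$ of $k$ candidates. It has *distortion* at most $\alpha$ if $\mathrm{SC}(S)\le\alpha\,\mathrm{OPT}$ on every instance. For a randomized rule we use $\mathbb E[\mathrm{SC}(S)]$, and the query budget must hold on every run.

Our upper bounds need only voter–candidate queries, or alternatively only candidate–candidate queries. Our lower bounds allow queries between any two voters or candidates.

Throughout, $N=n/k$ and logarithms are to base 2. An instance is *collocated* if every voter is at the position of her top candidate.

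### 1.2 Previous results

Without queries, the distortion is unbounded for $k\ge3$ (Caragiannis, Shah and Voudouris [5]). To my knowledge, the best results with queries on the line are those of Fotakis, Gourvès and Patsilinakos [6]:

* Distortion $5$ is achievable with $O(k\log n)$ queries. This is their main theorem.
* Distortion $5n$ is achievable with $O(k)$ queries.
* Distortion $3$ is achievable with $O(m)$ queries, where $m$ is the number of candidates.
* A deterministic rule with bounded distortion needs at least $k-2$ queries.

They conjecture that constant distortion requires $\Omega(k\log n)$ queries.

For general metrics in which the voters are the candidates, randomized algorithms achieve constant distortion with $O(k^4\log^5 n)$ queries (Burkhardt et al. [4]) and with $O(k^2\log^3 n)$ queries (Pulyassary and Swamy [9]). As noted in [6], the lower bounds of [4] use tree metrics and do not apply to the line.

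### 1.3 New results

**Theorem 1.** Let $2\le k<n$ and let $t\ge1$ be an integer. There is a deterministic polynomial-time rule that makes at most $150kt$ queries and has distortion at most
$$\max\Big\{3,\ 1+\frac{2N^{1/t}}{t}\Big\}.$$

The distortion is at most $3$ as soon as $t^t\ge N$. So $O(k\log N/\log\log N)$ queries suffice for $N\ge4$, and the conjecture of [6] is false, even for fixed $k$. With $O(k)$ queries, Theorem 1 gives distortion $O(N^\varepsilon)$ for any fixed $\varepsilon>0$, in place of $5n$.

The whole tradeoff is optimal.

**Theorem 2.** Let $3\le k<\min\{n,m\}$ and $\alpha\ge3$. The least number of queries with which distortion $\alpha$ can be guaranteed, on all instances with $n$ voters and at most $m$ candidates, is
$$\Theta\left(\min\left\{m,\ \ k+\frac{k\log N}{\log(\alpha\log 2N)}\right\}\right).$$
The implied constants are absolute. The statement holds both for deterministic and for randomized rules.

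The constant $3$ cannot be improved by deterministic rules with few queries. The obstruction disappears on collocated instances.

**Theorem 3.** Let $2\le k<n$.

(a) A deterministic rule with distortion at most $3-\varepsilon$ needs at least $\frac\varepsilon8\lfloor\frac{n-k+1}{2}\rfloor$ queries.

(b) If $\delta=N^{1/t}/t\le1$, the rule of Theorem 1 has distortion at most $1+20\sqrt\delta$ on collocated instances. In particular, on these instances $O(k\log N/\log\log N)$ queries give distortion $1+o(1)$ as $N\to\infty$.

### 1.4 Approach and credit

We keep the framework of [6], which adapts a coreset argument of Frahling and Sohler [7]. One repeatedly splits the interval of candidates with the largest product of length and number of voters, using the rankings to locate its midpoint. One then solves the problem on the set $P$ of interval endpoints. If $\mathrm{SC}(P)\le\beta\,\mathrm{OPT}$, the distortion is at most $1+2\beta$.

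The upper bound has two new ingredients.

1. We also split at two extreme *quantiles* of the voters. This reduces the number of relevant scales from $\log n$ to $t$.
2. We charge the splits to the amount that voters *save* by using $P$ instead of an optimal committee. These savings cancel the loss of the other voters. This gives $\beta=1$ exactly, rather than $2$ or $1+\varepsilon$.

The main lower bound hides one special scale among geometrically growing ones. A similar device is used for utilitarian matching by Amanatidis, Filos-Ratsikas and Voudouris [1].

## 2. Preliminaries

Write $\mathrm{top}(v)$ for the first choice of voter $v$. For every candidate $c$,
$$\mathrm{top}(v)>c\ \Rightarrow\ v>c,\qquad \mathrm{top}(v)<c\ \Rightarrow\ v<c, \tag{1}$$
since otherwise $c$ would be closer to $v$ than $\mathrm{top}(v)$ is.

A candidate is *active* if it is some voter's first choice. For each active $c$, fix a voter $u(c)$ whose first choice is $c$. Let $a_1<\dots<a_p$ be the active candidates. If $p\le k$, electing all of them is optimal. So assume $p\ge k+1\ge3$.

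**The order of the active candidates is known.** The last active candidate in any ranking is $a_1$ or $a_p$. After reflecting the line if necessary, we may take it to be $a_1$. By (1), $u(a_1)<a_2$, so this voter ranks the active candidates in the order $a_1,\dots,a_p$.

**A position costs one query.** To *probe* $a_i$ is to learn $a_i-a_2$. One candidate–candidate query does this. Alternatively, (1) gives
$$a_i-a_2=|u(a_1)-a_i|-|u(a_1)-a_2|\quad(i\ge2),\qquad a_1-a_2=|u(a_p)-a_2|-|u(a_p)-a_1|.$$
Hence $s$ probes cost at most $s+2$ voter–candidate queries.

**Blocks.** A *block* $J$ is a nonempty set of consecutive active candidates. If its endpoints are $a\le b$, define
$$\bar J=[a,b],\qquad \ell(J)=b-a,\qquad V(J)=\{v: a<\mathrm{top}(v)<b\}.$$
Its *mass* is $\mu(J)=|V(J)|$ and its *weight* is $w(J)=\mu(J)\ell(J)$. Voters whose first choice is an endpoint are not counted. By (1), every voter of $V(J)$ lies in $(a,b)$.

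To *cut* a block at some of its candidates, called *pivots*, is to partition it into the singleton pivots and the maximal runs of non-pivots.

## 3. The rule

Put $B=N^{1/t}>1$ and $\delta=B/t$.

### Splitting a block

Let $J$ be a block of positive weight, with endpoints $a<b$. To *split* $J$, cut it at the following four pivots, which need not be distinct.

* The rightmost candidate $\rho\in J$ such that at least $\mu(J)/B$ voters of $V(J)$ have $\mathrm{top}(v)\ge\rho$. By maximality, fewer than $\mu(J)/B$ voters of $V(J)$ have $\mathrm{top}(v)>\rho$.
* Symmetrically, the leftmost candidate $\lambda\in J$ such that at least $\mu(J)/B$ voters of $V(J)$ have $\mathrm{top}(v)\le\lambda$.
* Two consecutive candidates $c<c'$ of $J$ such that $u(c)$ prefers $a$ to $b$ and $u(c')$ prefers $b$ to $a$. They exist because $u(a)$ prefers $a$ and $u(b)$ prefers $b$.

All four are found from the rankings alone. We call the resulting blocks the *children* of $J$.

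We have $u(c)<(a+b)/2<u(c')$. By (1), all candidates left of $c$ are left of the midpoint, and all candidates right of $c'$ are right of it. Also, the sets $V(J')$ of the children are disjoint subsets of $V(J)$. Therefore
$$\ell(J')\le\tfrac12\ell(J)\ \text{ for each child }J',\qquad \sum_{\text{children }J'}w(J')\le\tfrac12w(J). \tag{2}$$

### The algorithm

The rule maintains a partition of the active candidates into blocks. It probes the endpoints of each block when the block is created, so it knows all current weights.

1. Sort the voters from left to right by first choice, breaking ties arbitrarily. Cut the set of active candidates at the first choices of the voters in places $\lceil jn/k\rceil$, for $j=1,\dots,k$.
2. Repeat $12kt$ times: split a block of maximum weight. Stop early if all weights are zero.
3. Let $P$ be the set of probed candidates, and let $\pi(v)$ be the favorite of voter $v$ in $P$. Choose $S\subseteq P$ with $|S|\le k$ minimizing $\sum_v d(\pi(v),S)$. Add arbitrary candidates if $|S|<k$, and elect $S$.

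In Step 1, the voters of a run of non-pivots occupy consecutive places that avoid every $\lceil jn/k\rceil$. Hence
$$\mu(J)\le N\quad\text{for every block }J\text{ created by the rule.} \tag{3}$$

Step 1 makes at most $3k$ probes. Each split makes at most $12$, because every new endpoint is a pivot or a neighbor of one. The number of queries is therefore at most
$$3k+144kt+2\le150kt.$$
No candidate is probed twice, so with $m$ candidates the number of queries is also at most $m+2$.

Step 3 is a weighted $k$-median problem on known points of a line. Dynamic programming solves it in polynomial time [8].

## 4. Proof of Theorem 1

Fix an optimal committee $O=\{o_1<\dots<o_k\}$. It may contain inactive candidates. Let $\tau$ be the maximum weight in the final partition. Define the *savings*
$$\gamma_v=\max\{0,\ d(v,O)-d(v,P)\},\qquad G=\sum_v\gamma_v\le\mathrm{OPT}.$$
If $o$ is the member of $O$ nearest to $v$, and $y\in P$ lies between $o$ and $v$, then
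$$\gamma_v\ge|y-o|. \tag{4}$$

**Lemma 4.** $\mathrm{SC}(P)\le\mathrm{OPT}-G+k\tau/2$.

*Proof.* We must show that $\sum_v\max\{0,\ d(v,P)-d(v,O)\}\le k\tau/2$.

Let $\mathrm{top}(v)$ belong to the final block $J$, with endpoints $a,b$. If $\mathrm{top}(v)\in\{a,b\}$, then $v$ contributes nothing. Otherwise $v\in V(J)$, and
$$d(v,P)\le\min\{v-a,\ b-v\}\le\ell(J)/2.$$
Such a voter contributes nothing unless $(a,b)$ contains a member of $O$. This happens for at most $k$ final blocks, and each of them contributes at most $w(J)/2\le\tau/2$. ∎

The main step is to show that the savings are large compared with $\tau$.

**Lemma 5.** $k\tau\le2\delta G$.

*Proof.* Assume $\tau>0$. Then Step 2 did not stop early, so the family $\mathcal T$ of blocks that were split has exactly $12kt$ members. The maximum weight never increases, so $w(J)\ge\tau$ for all $J\in\mathcal T$.

The intervals $\bar J$, for $J\in\mathcal T$, are pairwise nested or disjoint. By (2), proper containment at least halves the length, and
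$$\sum_{J'\in\mathcal T,\ J'\subseteq J}w(J')\le2w(J). \tag{5}$$

For $i<k$, put $z_i=(o_i+o_{i+1})/2$ and $r_i=(o_{i+1}-o_i)/2$. The set $Z=O\cup\{z_1,\dots,z_{k-1}\}$ divides the line into $2k$ closed intervals, which we call *half-cells*. The *right* half-cells are the intervals $[o_i,z_i]$ and $[o_k,\infty)$. The others are *left* half-cells. Each half-cell has one endpoint in $O$, and this endpoint is a nearest member of $O$ for all points of the half-cell.

Consider three types of block $J\in\mathcal T$, where $\bar J=[a,b]$.

* $J$ is *wide* if $Z\cap\bar J$ contains two points at distance more than $\ell(J)/2$.
* $J$ is a *boundary block* if $z_i\in\bar J$ and $\ell(J)\le4r_i$ for some $i$.
* $J$ is *attached* to a right half-cell $H$ if $b\in H$ and $\bar J\cap H$ has length at least $\ell(J)/4$. Attachment to a left half-cell is defined in the same way, with $a$ in place of $b$.

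**Every block of $\mathcal T$ has one of these types.** If $\bar J$ misses $Z$, then it lies in a half-cell and $J$ is attached to that half-cell.

Suppose $\bar J$ meets $Z$ and $J$ is not wide. Let $z^-$ and $z^+$ be the least and greatest points of $Z\cap\bar J$. Then $(z^--a)+(b-z^+)\ge\ell(J)/2$, so by symmetry we may assume $b-z^+\ge\ell(J)/4$. The segment $[z^+,b]$ lies in the half-cell whose left endpoint is $z^+$. If $z^+\in O$, this is a right half-cell and $J$ is attached to it. If $z^+=z_i$, then $\ell(J)/4\le r_i$ and $J$ is a boundary block.

We now count the blocks of each type.

**(i) There are at most $2k-2$ wide blocks.** Their traces $Z\cap\bar J$ have size at least two and are pairwise nested or disjoint. The traces are also distinct: if $J'\subsetneq J$ and $J$ is wide, then $\bar J'$ has length at most $\ell(J)/2$ and cannot contain the trace of $J$. A laminar family of subsets of $Z$, each of size at least two, has at most $|Z|-1=2k-2$ members.

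**(ii) There are at most $3(k-1)+2G/\tau$ boundary blocks.** Fix $i$. The blocks with $z_i\in\bar J$ and $\ell(J)\le4r_i$ form a chain. Lengths at least halve along the chain, so all but at most three have $\ell(J)\le r_i/2$. Call these *short*, and let $J_i$ be the largest short one, if there is any.

We have $\bar J_i\subseteq[z_i-r_i/2,\ z_i+r_i/2]$. For each $v\in V(J_i)$, an endpoint of $J_i$ lies between $v$ and her nearest member of $O$, at distance at least $r_i/2\ge\ell(J_i)$ from that member. By (4),
$$\sum_{v\in V(J_i)}\gamma_v\ge w(J_i).$$
The blocks $J_i$ are disjoint, so $\sum_iw(J_i)\le G$. By (5), the short blocks have total weight at most $2G$. Each has weight at least $\tau$, which proves (ii).

Next, assign each attached block $J$ to one half-cell $H$ to which it is attached. Let $\mathrm{Out}(J)$ be the set of voters located in $H$ strictly beyond $J$. That is, they lie right of $b$ if $H$ is a right half-cell, and left of $a$ if $H$ is a left half-cell. Call $J$ *paid* if $|\mathrm{Out}(J)|\ge\mu(J)/B$, and *unpaid* otherwise.

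**(iii) There are at most $8BG/\tau$ paid blocks.** Let $\mathcal M$ be the family of inclusion-maximal paid blocks. Their intervals are disjoint.

Consider a voter $v$ who belongs to $\mathrm{Out}(J)$ for some $J\in\mathcal M$. By the definition of $\mathrm{Out}$, she is not at a point of $O$. Since there are no ties, she is not at any $z_i$. So she lies in exactly one half-cell $H$, and every $J\in\mathcal M$ with $v\in\mathrm{Out}(J)$ is assigned to $H$.

By symmetry, let $H$ be a right half-cell, with left endpoint $o$. Let $y$ be the greatest right endpoint of these blocks. Then $y\in P$ and $o\le y<v$, and the sets $\bar J\cap H$ are disjoint subintervals of $[o,y]$. By (4),
$$\gamma_v\ \ge\ y-o\ \ge\sum_{J\in\mathcal M:\ v\in\mathrm{Out}(J)}\frac{\ell(J)}4 .$$
Summing over voters gives
$$G\ge\sum_{J\in\mathcal M}|\mathrm{Out}(J)|\,\frac{\ell(J)}4\ge\frac1{4B}\sum_{J\in\mathcal M}w(J).$$
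By (5), the paid blocks have total weight at most $8BG$. This proves (iii).

**(iv) There are at most $2kt$ unpaid blocks.** Fix a half-cell $H$, by symmetry a right one. Let $J$ and $J'$ be distinct unpaid blocks assigned to $H$, with right endpoints $b,b'\in H$. We claim that their masses differ by a factor greater than $B$. Up to exchanging their names, there are two cases.

*Case 1: the blocks are disjoint and $J'$ is left of $J$.* Every voter of $V(J)$ lies in $(b',b)\subseteq H$. Hence
$$\mu(J)\le|\mathrm{Out}(J')|<\mu(J')/B.$$

*Case 2: $J'\subsetneq J$.* Since $J'$ is not a singleton, it lies strictly on one side of the pivot $\rho$ used to split $J$.

Suppose it lies left of $\rho$. At least $\mu(J)/B$ voters of $V(J)$ have $\mathrm{top}(v)\ge\rho>b'$. By (1), they lie in $(b',b)\subseteq H$. Then $|\mathrm{Out}(J')|\ge\mu(J)/B\ge\mu(J')/B$, so $J'$ is paid, a contradiction. Hence $J'$ lies right of $\rho$, and the choice of $\rho$ gives $\mu(J')<\mu(J)/B$.

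This proves the claim. Blocks of $\mathcal T$ have positive weight, so by (3) their masses lie between $1$ and $N=B^t$. Therefore at most $t$ unpaid blocks are assigned to $H$. There are $2k$ half-cells, which proves (iv).

Adding (i)–(iv), and using $t\ge1$ and $B>1$, we obtain
$$12kt\le5k+2kt+\frac{(8B+2)G}{\tau}\le7kt+\frac{10BG}{\tau}.$$
Thus $k\tau\le2BG/t=2\delta G$. ∎

**Completing the proof of Theorem 1.** Lemmas 4 and 5, with $0\le G\le\mathrm{OPT}$, give
$$\mathrm{SC}(P)\le\mathrm{OPT}+(\delta-1)G\le\max\{1,\delta\}\,\mathrm{OPT}. \tag{6}$$

The remaining step is the reduction of [6], which we repeat for completeness. Group the points $\pi(v)$, with multiplicity, by their nearest member of $O$. Choose a median point from each nonempty group. This gives at most $k$ points of $P$ whose total distance to the points $\pi(v)$ is no greater than that of $O$. By the choice of $S$,
$$\sum_vd(\pi(v),S)\le\sum_vd(\pi(v),O). \tag{7}$$
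Since $\sum_v|v-\pi(v)|=\mathrm{SC}(P)$, two applications of the triangle inequality give
$$\mathrm{SC}(S)\le\mathrm{SC}(P)+\sum_vd(\pi(v),O)\le2\,\mathrm{SC}(P)+\mathrm{OPT}.$$
By (6), this is at most $\max\{3,1+2\delta\}\,\mathrm{OPT}$. ∎

## 5. Lower bounds

The two constructions in this section consist of separated *gadgets*. For a width $W$, gadget $g=1,2,\dots$ lies in $[X_g,X_g+W]$, where $X_g=3^{g+1}W$.

For fixed $g$, the numbers $|X_g-X_{g'}|$ with $g'\ne g$ are distinct positive multiples of $3W$. Any distance between a point of gadget $g$ and a point of gadget $g'$ is within $W$ of $|X_g-X_{g'}|$. So different gadgets are at least $2W$ apart, and each voter ranks the candidates of her own gadget first. The rest of her ranking is strict. It depends only on her gadget and on the left-to-right order of the candidates.

**Proposition 6.** Let $k\ge2$ and $\alpha\ge1$. Let $L\ge48$ be an integer, put $K=\lceil9\alpha L\rceil$, and suppose $K^L\le N$. A randomized rule with distortion at most $\alpha$ on collocated instances with $n$ voters and $\lfloor k/2\rfloor L$ candidates needs more than $kL/96$ queries.

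*Proof.* Use $h=\lfloor k/2\rfloor\ge k/3$ gadgets, with $W=K^{L+1}$. Choose $j_1,\dots,j_h$ independently and uniformly from $\{1,\dots,L\}$. Gadget $g$ has candidates $c_{g,i}=X_g+x_{g,i}$ for $1\le i\le L$, where
$$x_{g,i}=\begin{cases}K^i&\text{if }i\ne j_g,\\ K^{i+1}/3&\text{if }i=j_g.\end{cases}$$
Call $c_{g,j_g}$ *special*. Put $K^{L-i}$ voters at $c_{g,i}$. This uses at most $hK^L\le n$ voters. Put the remaining voters at $c_{1,1}$.

*The rankings reveal nothing.* We always have $x_{g,i+1}\ge3x_{g,i}>0$. A voter at $c_{g,i}$ therefore ranks her gadget in the order
$$i,\ i-1,\ \dots,\ 1,\ i+1,\ \dots,\ L.$$
So the profile does not depend on $j_1,\dots,j_h$.

*Costs.* Electing $c_{g,1}$ and $c_{g,j_g}$ in every gadget takes at most $k$ seats. The voters at any other $c_{g,i}$ then pay at most $K^{L-i}K^i=K^L$ in total. Thus every instance has
$$\mathrm{OPT}<hLK^L.$$
On the other hand, the special candidate of gadget $g$ is at distance at least $\frac23x_{g,j_g}=\frac29K^{j_g+1}$ from all other candidates. If it is not elected, its voters pay at least $\frac29K^{L+1}$ in total.

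*Few special candidates are elected.* Suppose the rule makes $q\le kL/96$ queries, and fix its random choices. To *inspect* $(g,i)$ is to learn whether $j_g=i$. This determines the position of $c_{g,i}$ and of its voters. So each query can be simulated by at most two inspections. After the rule stops, inspect its $k$ elected candidates as well. The total number of inspections is at most
$$T=2q+k\le kL/24\le hL/8.$$

Call a gadget *found* once its special candidate has been inspected. Omit repeated inspections, and omit inspections in gadgets that are already found. Given the history, the index $j_g$ of a gadget not yet found is uniform over its uninspected indices.

Call an inspection *early* if fewer than $L/2$ inspections of its gadget precede it. An early inspection finds the gadget with conditional probability at most $2/L$. So early inspections find at most $2T/L$ gadgets in expectation. At most $2T/L$ gadgets receive an inspection that is not early. The expected number of gadgets found is therefore at most $4T/L\le h/2$.

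In expectation, at least $h/2$ special candidates are not elected. Averaging over the instances and the random choices of the rule,
$$\mathbb E[\mathrm{SC}(S)]\ge\frac h2\cdot\frac29K^{L+1}\ge\alpha hLK^L.$$
So on some instance the expected cost exceeds $\alpha\,\mathrm{OPT}$. ∎

The next bound is a variant of the pair construction in [6]. We need it for randomized rules and for all $n>k$.

**Proposition 7.** Let $3\le k<n$. A randomized rule with finite distortion on collocated instances with $n$ voters and $k+1$ candidates needs at least $k/8$ queries.

*Proof.* Let $W=1$ and $h=\lfloor(k+1)/2\rfloor$. In the base instance, gadgets $1,\dots,h$ each contain two candidates, at $X_g$ and $X_g+1$. If $k+1$ is odd, one further gadget contains a single candidate. Distribute the voters so that every candidate has at least one.

Let $0<\eta<1$. Instance $I_j$ is obtained by moving the right candidate of pair $j$, with its voters, to $X_j+\eta$. The rankings do not change. In $I_j$ we have $\mathrm{OPT}\le n\eta$, whereas omitting any candidate outside pair $j$ costs at least $1$.

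Suppose the rule makes $q$ queries, with $2q\le h-2$. Fix its random choices and run it on the base instance. At least two pairs $j,j'$ are involved in no query, through either their candidates or their voters. The run is the same on $I_j$ and on $I_{j'}$, and on at least one of them the output costs at least $1$.

Averaging, some $I_j$ has expected cost at least $1/h$. The distortion is thus at least $1/(hn\eta)$ for every $\eta$, so it is infinite. Finite distortion therefore requires $q\ge(h-1)/2$, which is at least $k/8$ for $k\ge3$. ∎

## 6. Proof of Theorem 2

Let $t^*$ be the least positive integer $t$ with $(\alpha t)^t\ge N$, and put $\sigma=\min\{m/k,\ t^*\}$. We show that the query complexity is $\Theta(k\sigma)$, and then estimate $t^*$.

**Upper bound.** Apply Theorem 1 with $t=3t^*$. Then $N^{1/t}\le N^{1/t^*}\le\alpha t^*$. So the distortion is at most $\max\{3,\ 1+2\alpha/3\}\le\alpha$. The rule is deterministic and makes at most $\min\{m+2,\ 450kt^*\}=O(k\sigma)$ queries.

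**Lower bound.** If $\sigma<150$, Proposition 7 shows that at least $k/8\ge k\sigma/1200$ queries are needed.

Otherwise put $L=\lfloor\sigma/3\rfloor$. Then
$$L\ge50,\qquad L\ge\sigma/4,\qquad 2L\le t^*-1,\qquad \lfloor k/2\rfloor L\le m.$$
Also $K=\lceil9\alpha L\rceil\le(\alpha L)^2$. By the minimality of $t^*$,
$$K^L\le(\alpha L)^{2L}\le\big(\alpha(t^*-1)\big)^{t^*-1}<N.$$
Proposition 6 shows that more than $kL/96\ge k\sigma/384$ queries are needed. Both propositions apply to randomized rules.

**Estimating $t^*$.** Put $y=\alpha\log2N\ge3$ and $\Lambda=\log N/\log y$.

Since $\alpha\ge2$, we have $t^*\le\lceil\log N\rceil\le\log2N$. Therefore $\log N\le t^*\log(\alpha t^*)\le t^*\log y$, which gives $t^*\ge\max\{1,\Lambda\}$.

Conversely, let $t=\lceil2\log(2N)/\log y\rceil\le2\Lambda+3$. Then $\alpha t\ge2y/\log y\ge\sqrt y$, so $t\log(\alpha t)\ge\log2N$. Hence $t^*\le2\Lambda+3$.

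Thus $t^*=\Theta(1+\Lambda)$ and $k\sigma=\Theta(\min\{m,\ k+k\Lambda\})$. ∎

The assumption $k\ge3$ was used only for Proposition 7. So the theorem also holds for $k=2$ whenever $\sigma\ge150$.

## 7. Proof of Theorem 3

**Part (a).** We adapt the standard two-candidate example [2, 3]. Let $s=\lfloor(n-k+1)/2\rfloor$. Place candidates at $0$ and $2$, with $s$ voters on each. Place $k-1$ remote candidates at $10n\cdot3^i$, for $1\le i<k$. Put the remaining voters on the remote candidates, at least one on each. Then $\mathrm{OPT}\le2s\le n$.

Run a deterministic rule with $q$ queries on this instance. It omits exactly one candidate. Omitting a remote candidate gives distortion greater than $3$, so the rule omits $0$ or $2$. Say it omits $0$; the other case is the same with the roles exchanged.

Let $r\le2q$ be the number of voters at $2$ who are involved in a query. Move the other $s-r$ voters at $2$ to $1+\eta$, for small $\eta>0$. The rankings and the answers are unchanged, and so is the output. Its cost is now $2s+(s-r)(1-\eta)$. Omitting $2$ instead costs $2r+(s-r)(1+\eta)$. Letting $\eta\to0$, the distortion is at least
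$$\frac{3s-r}{s+r}=3-\frac{4r}{s+r}\ge3-\frac{8q}s.$$
Hence $q\ge\varepsilon s/8$.

**Part (b).** The function $f(x)=d(x,S)-d(x,O)$ is $2$-Lipschitz. By (7),
$$\mathrm{SC}(S)-\mathrm{OPT}=\sum_vf(v)\le\sum_v\big(f(v)-f(\pi(v))\big).$$

The instance is collocated, so a voter with $\mathrm{top}(v)\in P$ contributes zero to the last sum. Every other voter belongs to $V(J)$ for a final block $J$, and $\pi(v)$ is the nearer endpoint of $J$. So the voters of $V(J)$ contribute at most $w(J)\le\tau$ in total.

Let $Y$ consist of $S$, $O$, the midpoints of consecutive members of $S$, and the midpoints of consecutive members of $O$. Then $|Y|\le4k-2$. The final blocks whose intervals meet $Y$ contribute at most $4k\tau$.

Every other final block lies in one of the fewer than $4k$ components $I$ of $\mathbb R\setminus Y$. On $I$, both $d(\cdot,S)$ and $d(\cdot,O)$ are affine with slope $\pm1$. If the slopes agree, then $f$ is constant on $I$ and its blocks contribute zero.

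If the slopes are opposite, then $d(x,S)+d(x,O)$ equals a constant $D$ on $I$. Both terms are nonnegative, so $I$ has length at most $D$. Hence at most $1/\sqrt\delta$ final blocks in $I$ are longer than $\sqrt\delta D$, and together they contribute at most $\tau/\sqrt\delta$. Any other final block $J$ in $I$ contributes at most
$$\sqrt\delta\,D\,\mu(J)=\sqrt\delta\sum_{v\in V(J)}\big(d(v,S)+d(v,O)\big).$$

Altogether,
$$\mathrm{SC}(S)-\mathrm{OPT}\le4k\tau\big(1+1/\sqrt\delta\big)+\sqrt\delta\,\big(\mathrm{SC}(S)+\mathrm{OPT}\big).$$
Lemma 5 gives $k\tau\le2\delta\,\mathrm{OPT}$. Since $\delta\le1$, Theorem 1 gives $\mathrm{SC}(S)\le3\,\mathrm{OPT}$. The right-hand side is therefore at most $(8\delta+12\sqrt\delta)\,\mathrm{OPT}\le20\sqrt\delta\,\mathrm{OPT}$.

Finally, let $t_0$ be the least positive integer with $t_0^{t_0}\ge N$, so that $t_0=\Theta(\log N/\log\log N)$ as $N\to\infty$. Taking $t=2t_0$ gives $\delta\le1/(2\sqrt{t_0})$, which tends to $0$. ∎

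The instances of Proposition 6 are collocated. So the number of queries in part (b) is also optimal up to a constant factor, when the number of candidates is unrestricted.

The query complexity of *randomized* rules with distortion below $3$ on general instances remains open.
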